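\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\title{The simplex partition of the ball is optimal in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The facets of an inscribed regular simplex cut the $n$-dimensional ball into $n+1$ parts of smaller diameter. The question whether this partition minimizes the largest diameter goes back to the 1950s, and the answer was known for $n\leq 3$. We settle the case $n=4$: every partition of the sphere $S^3$ of unit diameter into five parts has a part of diameter at least $\sqrt{5/6}=0.91287\dots$, the value given by the simplex. We also show that in every optimal closed covering the ten triple intersections pass through the edge midpoints of a regular spherical simplex. The proof is a degree argument on a manifold of stressed realizations of the Petersen graph, and it uses no computer search.
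\end{abstract}

\section{Introduction}

Borsuk~\cite{borsuk} asked whether every bounded set in $\R^n$ of positive diameter splits into $n+1$ parts of smaller diameter. This is true for $n\leq 3$ and false for large $n$~\cite{KahnKalai}, and a counterexample in dimension~9 has been announced~\cite{OpenAI}. In $\R^4$, six parts are known to suffice~\cite{Tolmachev}.

The quantitative form of the problem asks how much the diameter can be reduced. Gale~\cite{gale} conjectured that the ball is the hardest set to divide. Voronov~\cite{Voronov} recently refuted this for $3\leq n\leq 6$ with finite sets found by computer. For $n\geq4$ these sets are compared with an upper bound for the ball, because the exact value for the ball was not available.

That upper bound comes from the partition into cones over the facets of a regular simplex. Hadwiger~\cite{Hadwiger1954} gave a lower bound in 1954, which matches it for $n\leq 3$. Larman and Tamvakis~\cite{LarmanTamvakis} obtained a lower bound for large $n$ from volume estimates; see also~\cite{Dekster}. The optimality of the simplex partition for $n\geq 4$ is listed as an open problem in Kalai's survey~\cite{Kalai} and in~\cite[Question~4]{Voronov}. Write $\beta_5(B^4)$ for the least possible largest diameter in a partition of the four-dimensional ball of unit diameter into five parts. Hadwiger's bound and the simplex partition give
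\[
0.89787\ldots\leq\beta_5(B^4)\leq\sqrt{5/6}=0.91287\ldots
\]

Our main result is that the upper bound is the true value. We also find the rigid configuration that all optimal coverings have in common.

In the simplex partition, the pairs of points that realize the diameter form a Petersen graph. This graph carries a positive semidefinite equilibrium stress, and any realization with such a stress has a long edge. The realizations with a stress form a manifold of dimension $20$. Asking each of the ten vertices to lie in three prescribed parts imposes $20$ conditions. We show that these conditions can be met for every covering whose diameters are small enough. Most of the work goes into preventing solutions from escaping to the boundary of the manifold.

The ingredients have the following origins. Positive semidefinite stresses come from Connelly's work on rigidity~\cite{Connelly}. Their spherical version, and its relation to the strong Arnold property of Colin de Verdi\`ere~\cite{CdV}, are studied in~\cite{LaurentVarvitsiotis}. The rigidity of the symmetric realization of the Petersen graph is a special case of a result on Kneser graphs in~\cite{Godsil}. Finding an inscribed configuration by a parity count is familiar from the square peg problem~\cite{Matschke}. We prove all the facts about stresses that we use. From topology we need only the Borsuk--Ulam theorem and the degree modulo~2.

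\section{Preliminaries}\label{sec:prelim}

Let $B^n$ and $S^{n-1}$ be the ball and the sphere of radius $1$ centered at the origin of $\R^n$. We write $\ip{x}{y}$ for the inner product, $\cone(\cdot)$ for the set of nonnegative linear combinations, and $[5]=\{1,\dots,5\}$. The following notation is that of~\cite{Voronov}.

\begin{definition}
For a bounded set $A\subset\R^n$ of positive diameter, put
\[
\beta_k(A)=\inf_{A_1\cup\dots\cup A_k=A}\frac{\max_i\diam A_i}{\diam A}.
\]
\end{definition}

Let $q_1,\dots,q_{n+1}\in S^{n-1}$ be the vertices of a regular simplex. The cones $\cone(q_j: j\neq k)$, $1\leq k\leq n+1$, define the \emph{simplex partition} of the sphere and of the ball. Let $\sigma_n$ be the ratio of the diameter of a part to $\diam B^n$. Then
\[
\beta_{n+1}(S^{n-1})\leq\beta_{n+1}(B^n)\leq\sigma_n,
\]
and $\sigma_n=\sqrt{(n+1)/(n+2)}$ for even $n$; see~\cite{Voronov}. For $n=4$ this says that the least inner product of two points in one part of $S^3$ is $-2/3$. The classical lower bound, which we state only for comparison, is the following.

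\begin{theorem}[Hadwiger~\cite{Hadwiger1954}]
For $n\geq2$,
\[
\beta_{n+1}(B^n)\geq\sqrt{\frac12+\frac12\sqrt{\frac{n-1}{2n}}}.
\]
\end{theorem}

This bound equals $\sigma_n$ for $n=2,3$ and is smaller than $\sigma_n$ for $n\geq4$. We close the gap for $n=4$.

\begin{theorem}\label{thm:main}
$\beta_5(B^4)=\beta_5(S^3)=\sqrt{5/6}$.
\end{theorem}

We prove a more precise statement. For a regular simplex $q_1,\dots,q_5\in S^3$, consider the spherical midpoints of its edges,
\begin{equation}\label{eq:Y}
y_{ij}=\frac{q_i+q_j}{\|q_i+q_j\|}.
\end{equation}
Since $\ip{q_i}{q_j}=-1/4$ for $i\ne j$, we have $\ip{y_{ij}}{y_{kl}}=-2/3$ for distinct $i,j,k,l$.

\begin{theorem}\label{thm:rigid}
Let closed sets $A_1,\dots,A_5\subset S^3$ cover $S^3$, and suppose that $\ip{x}{y}\geq-2/3$ whenever $x$ and $y$ lie in the same set. Then there is a regular simplex $q_1,\dots,q_5\in S^3$ such that $y_{ij}\in A_k$ for all distinct $i,j,k$. In particular, each of the five sets has angular diameter exactly $\arccos(-2/3)$.
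\end{theorem}

Theorem~\ref{thm:main} follows: if a covering of $S^3$ had ratio less than $\sqrt{5/6}$, the closures of its sets would contradict Theorem~\ref{thm:rigid}.

The result can also be stated in terms of Borsuk graphs; see~\cite{Adams} for their chromatic numbers. Apply Theorem~\ref{thm:main} to the color classes.

\begin{corollary}
Join two points of $S^3$ if their angular distance is greater than $\alpha$. The resulting graph has a proper $5$-coloring if and only if $\alpha\geq\arccos(-2/3)$.
\end{corollary}

\section{Stresses}\label{sec:stress}

\subsection{Basic construction}

Let $G$ be the Petersen graph. Its vertices are the two-element subsets of $[5]$, written $ij$, and $a\sim b$ means $a\cap b=\varnothing$. It is cubic, it has girth $5$, and any two nonadjacent vertices have exactly one common neighbor. It has twelve cycles of length five, called \emph{pentagons}. The vertices of a pentagon are the edges of a Hamiltonian cycle of $K_5$. Each edge of $G$ lies in four pentagons, and each path with two edges lies in two.

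A \emph{configuration} is a family $Z=(z_a)$ of points of $S^3$ indexed by the vertices of $G$. We also view it as a $10\times4$ matrix with rows $z_a$. Let $\mathcal P$ be the $25$-dimensional space of symmetric $10\times10$ matrices $\Omega$ such that $\Omega_{ab}=0$ for distinct nonadjacent $a,b$.

\begin{definition}
A \emph{stress} of $Z$ is a nonzero positive semidefinite matrix $\Omega\in\mathcal P$ with nonnegative entries such that $\Omega Z=0$. It is \emph{full} if $\Omega_{ab}>0$ for all $a\sim b$. Its \emph{support} is the subgraph of $G$ formed by the vertices with $\Omega_{aa}>0$ and the edges with $\Omega_{ab}>0$.
\end{definition}

Let $A_G$ be the adjacency matrix of $G$; its least eigenvalue is $-2$. The configuration $Y$ in~\eqref{eq:Y} has the full stress $\Omega^0=A_G+2I$, because $2y_{12}+y_{34}+y_{35}+y_{45}=0$. If $\Omega$ is a stress of any configuration $Z$, then
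\begin{equation}\label{eq:energy}
\sum_{(a,b):\,a\sim b}\Omega_{ab}\Bigl(\ip{z_a}{z_b}+\frac23\Bigr)
=\tr(Z^T\Omega Z)-\tr(Y^T\Omega Y)=-\tr(Y^T\Omega Y)\leq0.
\end{equation}
So some edge satisfies $\ip{z_a}{z_b}\leq-2/3$. Our aim is to find a configuration with a stress in which the ends of every edge lie in a common set of a given covering.

We restrict the search by sign conditions. Fix linear functionals $\xi_1,\dots,\xi_5$ on $\R^4$ that span the dual space and satisfy $\xi_1+\dots+\xi_5=0$. Put $\xi=(\xi_1,\dots,\xi_5)$.

\begin{definition}
A configuration is \emph{proper} if $\xi_k(z_a)>0$ for $k\in a$ and $\xi_k(z_a)<0$ for $k\notin a$.
\end{definition}

\begin{lemma}\label{lem:signs}
Let $Z$ be proper.
\begin{enumerate}
\item[(a)] Any two of the vectors $z_a$ are linearly independent, and so are the vectors at the three neighbors of any vertex.
\item[(b)] A two-dimensional subspace contains at most five of the $z_a$.
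\item[(c)] For every three-dimensional subspace there is an edge $ab$ such that neither $z_a$ nor $z_b$ lies in the subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two of the sign patterns are never equal or opposite, which gives the first claim. The functional $\xi_1$ is negative on $z_{34},z_{35},z_{45}$. If these vectors were dependent, one of them would therefore be a positive combination of the other two, say $z_{34}\in\cone(z_{35},z_{45})$. The signs of $\xi_5$ rule this out.

(b) If the plane contains some $z_a$, the five lines $\xi_k=0$ cut it into at most ten open sectors. Opposite sectors have opposite sign patterns, so at most five sectors have exactly two positive signs.

(c) Write the subspace as $\sum n_k\xi_k=0$, where the $n_k$ are not all equal. After renumbering and subtracting a constant, $n_1\geq n_2\geq n_3=0\geq n_4\geq n_5$. Then $\sum n_k\xi_k$ is positive at $z_{12}$ and negative at $z_{45}$.
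\end{proof}

A \emph{star} is the set of the four vertices of $G$ that contain a given element of $[5]$. Deleting a star from $G$ leaves three disjoint edges.

\begin{lemma}\label{lem:star}
Let $\Omega$ be a stress of a proper configuration, and let $H$ be its support. Then all degrees in $H$ are at least $2$. For every star $T$, the principal submatrix of $\Omega$ on $V(H)\setminus T$ is positive definite.
\end{lemma}

\begin{proof}
The first claim follows from $\Omega Z=0$ and Lemma~\ref{lem:signs}(a). The submatrix is block diagonal, and each block is indexed by a vertex or by an edge of $G$. Suppose that a block has a null vector $x$ with $x_a\neq0$, and extend $x$ by zeros. Since $\Omega$ is positive semidefinite, $\Omega x=0$. Take a neighbor $b$ of $a$ in $H$ outside the block. As $G$ has no triangles, $(\Omega x)_b=\Omega_{ab}x_a\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:full}
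Let $\Omega$ be a full stress of a proper configuration $Z$.
\begin{enumerate}
\item[(a)] Every $\Omega'\in\mathcal P$ with $\Omega'Z=0$ is a multiple of $\Omega$.
\item[(b)] The four columns of $Z$ form a basis of $\ker\Omega$.
\item[(c)] If a symmetric bilinear form $Q$ on $\R^4$ satisfies $Q(z_a,z_b)=0$ whenever $a=b$ or $a\sim b$, then $Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:signs}(a), each row of $\Omega'$ is a multiple of the same row of $\Omega$. By symmetry, the factors at adjacent vertices agree.

(b) The matrix $Z$ has rank $4$ by Lemma~\ref{lem:signs}(c), and $\Omega$ has rank at least $6$ by Lemma~\ref{lem:star}.

(c) Let $b_1,b_2,b_3$ be the neighbors of a vertex $a$, and put $r_{ij}=\Omega_{ab_i}\Omega_{ab_j}Q(z_{b_i},z_{b_j})$. Applying $Q(z_{b_i},\cdot)$ to row $a$ of $\Omega Z=0$ gives
\[
r_{12}+r_{13}=r_{12}+r_{23}=r_{13}+r_{23}=0,
\]
so all $r_{ij}$ vanish. Any two nonadjacent vertices have a common neighbor. Hence $Q(z_a,z_b)=0$ for all $a,b$, and $Q=0$.
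\end{proof}

Fix $\eps>0$. Let $K$ be the compact set of configurations such that
\[
\xi_k(z_a)\geq\eps\quad(k\in a),\qquad \xi_k(z_a)\leq-\eps\quad(k\notin a).
\]
Let $L\subset K$ be the set where $\xi_k(z_a)=-\eps$ for some $a$ and $k$. Define
\[
M=\bigl\{(\Omega,Z):\ \Omega\text{ is a full stress of }Z,\ \tr\Omega=1,\ \xi_k(z_a)<-\eps\text{ whenever }k\notin a\bigr\}.
\]
If $(\Omega,Z)\in M$, then $Z\in K\setminus L$. Indeed, $z_a=-\sum_{b\sim a}w_bz_b$ with $w_b>0$, and $\sum w_b\geq1$ because all the vectors have length $1$. An element $k\in a$ lies in no neighbor of $a$, so $\xi_k(z_a)>\eps$.

\begin{proposition}\label{prop:manifold}
$M$ is a smooth submanifold of $\mathcal P\times(\R^4)^{10}$ of dimension $20$.
\end{proposition}

\begin{proof}
Let $(\Omega,Z)\in M$. By Lemma~\ref{lem:full}(b), $\Omega$ has rank $6$. The positive semidefinite matrices of rank $6$ form a submanifold of codimension $10$ among the symmetric $10\times10$ matrices. Its normal space at $\Omega$ consists of the matrices $ZQZ^T$ with $Q$ symmetric. By Lemma~\ref{lem:full}(c), no nonzero matrix of this form is orthogonal to $\mathcal P$. So the submanifold is transversal to $\mathcal P$ at $\Omega$, and near $\Omega$ their intersection is a manifold of dimension $15$.

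The pairs $(\Omega',Z')$ with $\Omega'$ in this manifold, $Z'\in(\R^4)^{10}$ and $\Omega'Z'=0$ form a vector bundle of rank $16$ over it. The total space has dimension $31$. It is locally preserved by the maps $(\Omega',Z')\mapsto(t\Lambda^{-1}\Omega'\Lambda^{-1},\Lambda Z')$, where $t>0$ and $\Lambda$ is a positive diagonal matrix. Therefore the eleven functions $\|z'_a\|$ and $\tr\Omega'$ have independent differentials on it. Setting them equal to $1$ leaves a manifold of dimension $20$, and the remaining conditions defining $M$ are open.
\end{proof}

\subsection{Degenerations}

We now describe the configurations in $K$ that have a stress which is not full.

\paragraph{Flat vertices.} Let $Z\in K$. A vertex $v$ is \emph{flat} between two of its neighbors $b,b'$ if $-z_v=wz_b+w'z_{b'}$ with $w,w'\geq0$. By Lemma~\ref{lem:signs}(a), we then have $w,w'>0$ and $w+w'>1$. Thus the vectors along a path whose inner vertices are flat between their neighbors on the path lie in a two-dimensional subspace. The sets $b$ and $b'$ have exactly one common element $m$. It does not belong to $v$, and
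\begin{equation}\label{eq:flat}
\xi_m(z_v)\leq-(w+w')\eps<-\eps.
\end{equation}

\paragraph{Special subgraphs.} For an edge $e$ of $G$, let $H_e$ be obtained from $G$ by deleting both ends of $e$. For $e=\{12,34\}$, the graph $H_e$ consists of the edges $13\sim24$ and $14\sim23$ and of the four paths
\[
23\sim15\sim24,\qquad 13\sim25\sim14,\qquad 14\sim35\sim24,\qquad 13\sim45\sim23.
\]
We call the twelve pentagons and the fifteen graphs $H_e$ \emph{special}. For a special graph $H$, let $D(H)$ be the set of all $Z\in K$ in which every vertex of degree $2$ in $H$ is flat between its neighbors in $H$. For $H=H_e$ we require in addition that
\begin{equation}\label{eq:cross}
\cone(z_{13},z_{24})\cap\cone(z_{14},z_{23})\neq\{0\}.
\end{equation}
Here $e=\{12,34\}$; for other edges the indices are permuted.

The sets $D(H)$ are compact, and we denote their union by $\mathcal D$. If $Z\in D(H)$, the vectors $z_a$, $a\in V(H)$, span a subspace of dimension $2$ when $H$ is a pentagon. When $H=H_e$ the dimension is $3$, by~\eqref{eq:cross} and Lemma~\ref{lem:signs}(b).

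\begin{proposition}\label{prop:boundary}
If $Z\in K$ has a stress that is not full, then $Z\in\mathcal D$.
\end{proposition}

\begin{proof}
The restriction of a stress to a connected component of its support is again a stress. So we may assume that the stress $\Omega$ has connected support $H\neq G$. By Lemma~\ref{lem:star}, all degrees in $H$ are $2$ or $3$, and the vertices of degree $2$ are flat. Let $r\geq2$ be the dimension of the span of the vectors $z_a$, $a\in V(H)$. If $H$ is a cycle, then $r=2$.

\emph{Case $r=2$.} By Lemma~\ref{lem:signs}(b), $H$ has at most five vertices. So it is a pentagon, and $Z\in D(H)$.

\emph{Case $r=3$.} By Lemma~\ref{lem:signs}(c), $H\subset H_e$ for some $e$, say $e=\{12,34\}$. Suppose that $H\neq H_e$. Every edge of $H_e$ meets one of its four vertices of degree $3$, so $H$ has fewer than four vertices of degree $3$. Their number is even, and $H$ is not a cycle, so there are exactly two. Eight vertices leave no room for two disjoint cycles of $G$. Hence $H$ consists of three paths joining these two vertices. Each path lies in the plane spanned by its ends, which gives $r=2$. This contradiction shows that $H=H_e$.

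In rows $13$ and $24$ of $\Omega Z=0$, express the flat vertices through their neighbors. We obtain two relations of the form
\[
t_{13}z_{13}+t_{24}z_{24}=t_{14}z_{14}+t_{23}z_{23},\qquad t_{14},t_{23}>0.
\]
The first has $t_{24}>0$, and the second has $t_{13}>0$. The four vectors span a subspace of dimension $3$, so the relations are positive multiples of each other. This proves~\eqref{eq:cross}.

\emph{Case $r=4$.} We show that this case does not occur. The principal submatrix of $\Omega$ on $V(H)$ has a kernel of dimension at least $4$. By Lemma~\ref{lem:star}, $V(H)$ contains all four vertices of every star. So $H$ is a spanning subgraph, and $\Omega$ has rank $6$.

Take the star $\{15,25,35,45\}$. The submatrix on its complement is positive definite of order $6$, so its Schur complement in $\Omega$ vanishes. The submatrix has the blocks $\{12,34\}$, $\{13,24\}$, $\{14,23\}$; let $\Delta_1,\Delta_2,\Delta_3>0$ be their determinants. The entry $(15,25)$ of the Schur complement gives
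\[
\frac{\Omega_{15,34}\,\Omega_{34,25}\,\Omega_{12,12}}{\Delta_1}
=\frac{\Omega_{15,24}\,\Omega_{24,13}\,\Omega_{13,25}}{\Delta_2}
+\frac{\Omega_{15,23}\,\Omega_{23,14}\,\Omega_{14,25}}{\Delta_3}.
\]
If an edge of the path $15\sim34\sim25$ is missing from $H$, both terms on the right vanish. Then each of the two pentagons through this path contains another missing edge. By symmetry, no pentagon of $G$ contains exactly one missing edge.

The missing edges form a nonempty matching. Since $G$ has girth $5$, two disjoint edges lie in at most one common pentagon. So the four pentagons through one missing edge supply four further missing edges, and the matching is perfect. Then $H$ is a cycle and $r=2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nerve}
Let $H\neq H'$ be special graphs with $D(H)\cap D(H')\neq\varnothing$. Then either they are vertex-disjoint pentagons, or one of them is a pentagon contained in the other. No configuration lies in three of the sets $D(H)$.
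\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:signs} for a configuration in the intersection. Two graphs $H_e$ share at least six vertices, which do not lie in a plane. So their three-dimensional spans would coincide and contain at least nine of the $z_a$, which is impossible. A pentagon shares at least three vertices with $H_e$, so its plane lies in the span of $H_e$. This span contains only eight of the $z_a$, so the pentagon lies in $H_e$. Two pentagons with a common vertex have a common edge. Their planes would then coincide and contain at least six of the $z_a$, which is impossible.

Among three special graphs with a common configuration, two would be disjoint pentagons. The third can neither contain both nor be disjoint from both.
\end{proof}

\section{Results}\label{sec:results}

Put
\[
c=0.67,\qquad s=2c^2-1=-0.1022.
\]
Thus $2/3<c<1/\sqrt2$. We deduce Theorem~\ref{thm:rigid} from the following existence statement.

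\begin{theorem}\label{thm:inscribed}
Let open sets $U_1,\dots,U_5\subset S^3$ cover $S^3$, and suppose that $\ip{x}{y}>-c$ whenever $x$ and $y$ lie in the same set. Then there is a configuration $Z$ with a full stress such that $z_a\in U_k$ whenever $k\notin a$.
\end{theorem}

Fix such a covering. We say that $x$ \emph{has color} $k$ if $x\in U_k$; a point may have several colors. Let $\varphi_1,\dots,\varphi_5$ be continuous nonnegative functions on $S^3$ with sum $1$ such that $\varphi_k$ vanishes outside $U_k$.

\paragraph{Choice of coordinates.} We first attach functionals $\xi_k$ to the covering.

\begin{lemma}\label{lem:obtuse}
Let $x,y\in S^3$. Then $\ip xy<s$ in each of the following cases:
\begin{enumerate}
\item[(a)] some $z\in S^3$ satisfies $-z\in\cone(x,y)$, $\ip zx>-c$ and $\ip zy>-c$;
\item[(b)] each of the five colors is a color of $x$ or of $y$.
\end{enumerate}
\end{lemma}

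\begin{proof}
We may assume that $x\neq-y$. In case (a), the point $-z$ lies on the shortest arc from $x$ to $y$, at distance greater than $\arccos c$ from both ends. So the arc is longer than $2\arccos c=\arccos s$. In case (b), the point $z=-(x+y)/\|x+y\|$ shares a color with $x$ or with $y$. Since $\ip zx=\ip zy$, case (a) applies.
\end{proof}

Consider the odd map $g(x)=(\varphi_k(x)-\varphi_k(-x))_{k\in[5]}$. Its values lie in the four-dimensional space of vectors with coordinate sum zero. It does not vanish, since antipodal points have no common color. The Borsuk--Ulam theorem, applied after projecting along a line, shows that the image of $g$ meets every line through the origin. As $g$ is odd, the image meets every open ray from the origin.

Take the ray through the vector with $-4$ in position $k$ and $1$ elsewhere. We obtain a point $p_k$ that has all the colors $j\neq k$. By Lemma~\ref{lem:obtuse}(b),
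\begin{equation}\label{eq:pk}
\ip{x}{p_k}<s\quad\text{for all }x\in U_k.
\end{equation}
In particular, $\ip{p_j}{p_k}<0$ for $j\neq k$.

Let $\sum\lambda_kp_k=0$ be any nontrivial relation. If its coefficients had both signs, the vector $\sum_{\lambda_k>0}\lambda_kp_k=\sum_{\lambda_k<0}|\lambda_k|p_k$ would have negative squared length. So we may assume that all $\lambda_k\geq0$. Taking the inner product with $p_j$ shows that $\lambda_j>0$ for every $j$. It follows that any four of the $p_k$ are independent. We fix such a relation and apply Section~\ref{sec:stress} with
\[
\xi_k(x)=\lambda_k\ip{x}{p_k}.
\]

Let $Z^0$ be the configuration in which $\xi(z^0_a)$ is a positive multiple of the vector with entries $3$ on $a$ and $-2$ outside $a$. Choose $\eps>0$ so small that
\begin{enumerate}
\item[(E1)] $\xi_k(x)<-\eps$ for all $k$ and all $x\in U_k$, which is possible by~\eqref{eq:pk};
\item[(E2)] $\max_k|\xi_k(x)|>3\eps$ for all $x\in S^3$;
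\item[(E3)] $\xi_k(z^0_a)<-\eps$ whenever $k\notin a$.
\end{enumerate}

\paragraph{Two maps.} Let $W$ be the $20$-dimensional space of arrays $w=(w_{a,k})$, where $a$ is a vertex of $G$ and $k\notin a$, such that $\sum_{k\notin a}w_{a,k}=0$ for every $a$. We write $w_a$ for the triple $(w_{a,k})_{k\notin a}$. Define $\Phi_0,\Phi_1\colon K\to W$ by
\[
\Phi_0(Z)_{a,k}=\frac13\sum_{l\notin a}\xi_l(z_a)-\xi_k(z_a),\qquad
\Phi_1(Z)_{a,k}=\varphi_k(z_a)-\frac13.
\]
By (E1), the point $z_a$ has no color from $a$, so $\Phi_1$ does take values in $W$. If $\Phi_1(Z)_a=0$, then $z_a$ has all three colors outside $a$. We also regard both maps as defined on $M$. To prove Theorem~\ref{thm:inscribed}, it suffices to find a zero of $\Phi_1$ on $M$.

Both maps satisfy the same boundary condition:
\begin{equation}\label{eq:lateral}
\xi_k(z_a)=-\eps\quad\Longrightarrow\quad\Phi_0(Z)_{a,k}<0\ \text{ and }\ \Phi_1(Z)_{a,k}<0.
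\end{equation}
For $\Phi_1$ this follows from (E1). For $\Phi_0$ it could fail only if $\xi_l(z_a)=-\eps$ for all three $l\notin a$. The two positive coordinates would then add up to $3\eps$, contrary to (E2).

\begin{lemma}\label{lem:model}
The map $\Phi_0$ has exactly one zero on $M$, and its differential at this zero is an isomorphism.
\end{lemma}

\begin{proof}
The configuration $Z^0$ is obtained from $Y$ by a linear isomorphism followed by positive rescalings of the vectors. So it has a full stress $\Lambda\Omega^0\Lambda$, with $\Lambda$ positive and diagonal. By (E3), this gives a zero of $\Phi_0$ on $M$.

Conversely, let $(\Omega,Z)$ be a zero, and let $a=ij$. The functional $\xi_i-\xi_j$ vanishes at $z_b$ for all $b\sim a$. By row $a$ of $\Omega Z=0$, it also vanishes at $z_a$. The other three coordinates of $\xi(z_a)$ are equal and negative, so $z_a=z^0_a$. The stress is unique by Lemma~\ref{lem:full}(a).

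Let $(\dot\Omega,\dot Z)$ be a tangent vector to $M$ at this point that lies in the kernel of the differential. For every $b$, the three numbers $\xi_k(\dot z_b)$, $k\notin b$, are equal. Apply $\xi_i-\xi_j$ to row $a=ij$ of $\dot\Omega Z+\Omega\dot Z=0$. Only the term $\Omega_{aa}(\xi_i-\xi_j)(\dot z_a)$ remains, so it vanishes. Thus $\dot z_a$ is parallel to $z_a$. It is also orthogonal to $z_a$, so $\dot Z=0$. Finally, $\dot\Omega$ has trace zero and is a multiple of $\Omega$ by Lemma~\ref{lem:full}(a), so $\dot\Omega=0$. The differential is injective, and $\dim M=\dim W$.
\end{proof}

\paragraph{The maps on degenerate configurations.} A \emph{label} of a special graph $H$ is a pair $(v,m)$, where $v$ has degree $2$ in $H$ and $m$ is the common element of its two neighbors in $H$. The next lemma is the main use of the bound on the diameters.

\begin{lemma}\label{lem:key}
Let $Z\in D(H)$, let $(v,m)$ be a label of $H$, and let $i\in\{0,1\}$. If $\Phi_i(Z)_a=0$ for all $a\in V(H)\setminus\{v\}$, then $\Phi_i(Z)_{v,m}>0$.
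\end{lemma}

\begin{proof}
When $H=H_e$, we may assume by symmetry that $e=\{12,34\}$ and $v=15$.

\emph{The case $i=0$.} We show that the hypothesis never holds. If $\Phi_0(Z)_a=0$, then $\xi(z_a)$ differs by a constant vector from a vector whose support is exactly $a$. If $H$ is a pentagon, then after renumbering $V(H)\setminus\{v\}$ contains $12$, $23$ and $34$. Three vectors with these supports are independent modulo constant vectors. But the vectors of the pentagon lie in a plane.

If $H=H_e$, consider $f=\xi_1-\xi_3$. It vanishes at $z_{25}$ and $z_{45}$, and $f(z_{14})>0>f(z_{23})$. Since $25$ is flat between $13$ and $14$, we get $f(z_{13})<0$. Since $45$ is flat between $13$ and $23$, we get $f(z_{13})>0$. This is a contradiction.

\emph{The case $i=1$.} Every point $z_a$ with $a\in V(H)\setminus\{v\}$ has the three colors outside $a$. So any two of these points share a color, and their inner product exceeds $-c$. Let $b,b'$ be the neighbors of $v$ in $H$. We claim that
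\begin{equation}\label{eq:long}
\ip{z_v}{z_b}<-c,\qquad\ip{z_v}{z_{b'}}<-c.
\end{equation}
Given this, $z_v$ shares no color with $z_b$ or $z_{b'}$, so its colors lie in $b\cap b'=\{m\}$. Then $\varphi_m(z_v)=1$ and $\Phi_1(Z)_{v,m}=2/3$.

Let $H$ be a pentagon. Its vectors lie in a plane, and every vertex is flat. As we go around $H$, the vectors therefore always turn in the same direction, by angles less than $\pi$, and two consecutive angles add up to more than $\pi$. The total is a multiple of $2\pi$ between $5\pi/2$ and $5\pi$, so it equals $4\pi$. The three edges not containing $v$ have angles less than $\arccos(-c)<3\pi/4$. Hence each edge at $v$ has angle greater than $4\pi-9\pi/4-\pi=3\pi/4$, which gives~\eqref{eq:long}.

Let $H=H_e$, and put $x_1=z_{13}$, $x_2=z_{14}$, $x_3=z_{24}$, $x_4=z_{23}$. We have $\ip{x_1}{x_3}>-c$ and $\ip{x_2}{x_4}>-c$. Lemma~\ref{lem:obtuse}(a), applied to the flat vertices $25$, $35$ and $45$, gives
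\[
\ip{x_1}{x_2}<s,\qquad\ip{x_2}{x_3}<s,\qquad\ip{x_1}{x_4}<s.
\]
By~\eqref{eq:cross}, there is a nontrivial relation $\sum t_jx_j=0$ with $t_1,t_3\geq0$ and $t_2,t_4\leq0$. Suppose that $\ip{x_3}{x_4}\leq c$. Comparing term by term, we obtain
\[
0=\Bigl\|\sum t_jx_j\Bigr\|^2\geq t^TNt,\qquad
N=\begin{pmatrix}1&s&-c&s\\ s&1&s&-c\\ -c&s&1&c\\ s&-c&c&1\end{pmatrix}.
\]
In the basis $(1,\pm1,0,0)/\sqrt2$, $(0,0,\pm1,1)/\sqrt2$, the matrix $N$ splits into the blocks
\[
\begin{pmatrix}1+s&s-c\\ s-c&1+c\end{pmatrix},\qquad
\begin{pmatrix}1-s&s+c\\ s+c&1-c\end{pmatrix}.
\]
Their diagonal entries are positive, and their determinants are
\[
0.8978\cdot1.67-0.7722^2>0.9,\qquad 1.1022\cdot0.33-0.5678^2>0.04.
\]
So $N$ is positive definite, a contradiction. Thus $\ip{z_{23}}{z_{24}}>c$. The point $-z_{15}$ lies on the shortest arc from $z_{23}$ to $z_{24}$, and~\eqref{eq:long} follows.
\end{proof}

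\paragraph{A direction avoided by both maps.} On each set $D(H)$, Lemma~\ref{lem:key} provides a ray in $W$ that neither map meets. We now join these rays continuously.

\begin{lemma}\label{lem:field}
There is a continuous map $d\colon K\to W$ such that
\begin{enumerate}
\item[(a)] $d(Z)_{a,k}\geq0$ whenever $\xi_k(z_a)=-\eps$;
\item[(b)] if $Z\in\mathcal D$, then $d(Z)\neq0$, and $\Phi_i(Z)\neq\tau d(Z)$ for all $\tau\geq0$ and $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w\in W$ \emph{admissible} at $Z$ if $w\neq0$ and neither $\Phi_0(Z)$ nor $\Phi_1(Z)$ is a nonnegative multiple of $w$. This is an open condition on the pair $(Z,w)$.

For a label $\ell=(v,m)$, let $d_\ell\in W$ have the entry $-2$ at $(v,m)$, the entry $1$ at the other two places $(v,k)$, and zeros elsewhere. Let $L_\ell\subset K$ be the set where $\xi_m(z_v)=-\eps$. Suppose that $\ell$ is a label of $H$ and $Z\in D(H)$. Then $Z\notin L_\ell$ by~\eqref{eq:flat}, and Lemma~\ref{lem:key} gives the following.
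\begin{itemize}
\item[$(*)$] The vector $d_\ell$ is admissible at $Z$. So is every vector of the segment $[d_\ell,d_{\ell'}]$, if $\ell'$ is any label whose vertex lies outside $H$.
\end{itemize}

Choose one label $\ell(H)$ for every special graph $H$. By Lemma~\ref{lem:nerve}, each pair of special graphs whose sets $D(\cdot)$ intersect can be written as $(C,H)$, where $C$ is a pentagon and $H$ either contains $C$ or is a pentagon disjoint from $C$. For two pentagons, fix one of the two orders. For each such pair we define a path $\gamma_{C,H}\colon[0,1]\to W$ from $d_{\ell(C)}$ to $d_{\ell(H)}$.
\begin{itemize}
\item If the vertex of $\ell(H)$ lies outside $C$, take the straight segment.
\item Otherwise $H=H_e\supset C$, and $\ell(H)$ is also a label of $C$. The four vertices of degree $2$ in $H_e$ are pairwise nonadjacent, so one of them lies outside $C$. Let $\ell'$ be its label in $H_e$, and take the broken line through $d_{\ell(C)}$, $d_{\ell'}$, $d_{\ell(H)}$.
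\end{itemize}
By $(*)$ applied to $C$, every vector on this path is admissible at every $Z\in D(C)\cap D(H)$. Moreover, such a $Z$ lies in no set $L_\ell$ for the labels $\ell$ used in the path.

By compactness, both properties persist on the set
\[
E_{C,H}=\{Z\in D(H):\ \dist(Z,D(C))\leq\rho\}
\]
when $\rho>0$ is small. No configuration lies in three of the sets $D(\cdot)$, so for small $\rho$ the sets $E_{C,H}$ are also pairwise disjoint. On $D(H)$, put
\[
d(Z)=\begin{cases}\gamma_{C,H}\bigl(\dist(Z,D(C))/\rho\bigr),& Z\in E_{C,H}\text{ for some pair }(C,H),\\ d_{\ell(H)},&\text{otherwise.}\end{cases}
\]
This is continuous on $D(H)$. On an intersection $D(C)\cap D(H)$, both definitions give $d_{\ell(C)}$. So $d$ is continuous on $\mathcal D$ and satisfies (b).

By construction, $d=\sum_\ell\psi_\ell d_\ell$ on $\mathcal D$, where each $\psi_\ell\colon\mathcal D\to[0,1]$ is continuous and vanishes on $\mathcal D\cap L_\ell$. By the Tietze theorem, $\psi_\ell$ extends to a continuous function $K\to[0,1]$ that vanishes on $L_\ell$. The same formula then extends $d$ to $K$. The only negative entry of $d_{(v,m)}$ is at $(v,m)$, so (a) holds.
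\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inscribed}]
Choose $R>0$ such that $R\|d\|>\|\Phi_0\|+\|\Phi_1\|$ on the compact set $\mathcal D$. Let $\Phi_t$, $0\leq t\leq1$, be the concatenation of the three linear homotopies
\[
\Phi_0\ \longrightarrow\ \Phi_0-Rd\ \longrightarrow\ \Phi_1-Rd\ \longrightarrow\ \Phi_1.
\]
No map $\Phi_t$ vanishes on $L$: if $\xi_k(z_a)=-\eps$, then $\Phi_t(Z)_{a,k}<0$ by~\eqref{eq:lateral} and Lemma~\ref{lem:field}(a). No map $\Phi_t$ vanishes on $\mathcal D$ either. For the first and third homotopies this is Lemma~\ref{lem:field}(b), and for the second it follows from the choice of $R$.

The set of all $(\Omega,Z,t)\in M\times[0,1]$ with $\Phi_t(Z)=0$ is compact. Indeed, positive semidefinite matrices of trace $1$ form a compact set. So any sequence of zeros has a limit point $(\Omega,Z,t)$ in which $Z\in K$, $\Omega$ is a stress of $Z$ with trace $1$, and $\Phi_t(Z)=0$. Then $Z\notin L\cup\mathcal D$. By Proposition~\ref{prop:boundary}, the stress is full, and hence $(\Omega,Z)\in M$.

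Take a relatively compact open set $O\subset M$ that contains the zeros of all the maps $\Phi_t$. By Proposition~\ref{prop:manifold}, $O$ is a manifold of the same dimension as $W$. No zeros lie on $\partial O$, so the degree modulo $2$ of $\Phi_t$ on $O$ over the point $0$ does not depend on $t$. By Lemma~\ref{lem:model}, it equals $1$ for $t=0$. Therefore $\Phi_1$ has a zero on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Since $c>2/3$, the open $\eta$-neighborhoods of the sets $A_k$ in $S^3$ satisfy the hypothesis of Theorem~\ref{thm:inscribed} for small $\eta>0$. Normalize the resulting stresses to have trace $1$, and let $\eta\to0$ along a convergent subsequence. We obtain a configuration $Z$ with a stress $\Omega$ such that $z_a\in A_k$ whenever $k\notin a$.

If $a\sim b$, then $z_a,z_b\in A_k$ for the element $k\notin a\cup b$, so $\ip{z_a}{z_b}\geq-2/3$. Thus every term on the left of~\eqref{eq:energy} is nonnegative. Hence all these terms vanish and $\tr(Y^T\Omega Y)=0$, which gives $\Omega Y=0$.

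The configuration $Y$ is proper for the functionals $\ip{\cdot}{q_k}$, so Lemma~\ref{lem:full} applies to $Y$ and $\Omega^0$. By part (a), $\Omega$ is a positive multiple of $\Omega^0$. Consequently $\ip{z_a}{z_b}=-2/3$ on every edge. By part (b), there is a linear map $F$ of $\R^4$ with $z_a=Fy_a$ for all $a$. By part (c), applied to the form $\ip{Fx}{Fy}-\ip xy$, the map $F$ is orthogonal. The regular simplex $Fq_1,\dots,Fq_5$ has the required property.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:rigid} cannot be strengthened to uniqueness of the optimal covering. Write the points of $S^3$ as $(u\sin t,\cos t)$, where $u\in S^2$ and $0\leq t\leq\pi$. Let $A_5$ be the cap $\cos t\leq-1/\sqrt6$; its least inner product is $-2/3$. Divide the closure of its complement into four sets according to the position of $u$ in the simplex partition of $S^2$. Within a part of that partition, $\ip u{u'}\geq-1/\sqrt3$. So two points of one of the four sets have inner product at least
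\[
\cos t\cos t'-\frac{\sin t\sin t'}{\sqrt3}.
\]
This is at least $-1/\sqrt3$ if $t,t'\leq\pi/2$. If $t>\pi/2$, then $\cos^2t\leq1/6$, and the expression is at least $-\sqrt{\cos^2t+\frac13\sin^2t}\geq-2/3$. Thus there is an optimal covering in which one set is a round cap.

Our proof depends on a coincidence of dimensions. For $n=6$, the analogue of the Petersen graph is the Kneser graph on the $35$ triples of a seven-element set, which has $70$ edges. The count in Proposition~\ref{prop:manifold} gives the expected dimension $84$ for its realizations in $S^5$ with a stress. Placing every vertex in four prescribed parts imposes $105$ conditions. The argument therefore does not extend, and we make no claim about larger $n$.

\begin{question}[see~\cite{Kalai}]
What is the exact value of $\beta_{n+1}(B^n)$ for $n\geq5$?
\end{question}

By Theorem~\ref{thm:main}, the $61$-point set in $\R^4$ reported in~\cite{Voronov}, with ratio $0.91314\ldots$, exceeds the true value for the ball by less than $0.0003$. The four-dimensional case of the question on spherical counterexamples to Gale's conjecture now takes an explicit form.

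\begin{question}[see~\cite{Voronov}]
Is there a set $V\subset S^3$ with $\beta_5(V)>\sqrt{5/6}$?
\end{question}

\end{document}
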